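\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[top=1in, bottom=1in, left=1in, right=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\La}{\Lambda^{\alpha}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\Dt}{\mathrm{D}_t}
\newcommand{\Dh}{\Delta_h}

\begin{document}

\title[A short proof of flocking with singular kernels]{A short proof of global regularity and flocking for Eulerian dynamics with a commutator forcing}
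\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Shvydkoy and Tadmor on the periodic one-dimensional Euler alignment system with kernel $|x|^{-(1+\alpha)}$: every non-vacuous datum in $H^{2+\alpha}\times H^3$ gives rise to a unique global solution, which converges exponentially fast to a traveling wave. One argument covers all $0<\alpha<2$, and the only result quoted is the local existence theory. A two-point comparison with the function $K|x|^\gamma$ replaces the regularity theory of fractional parabolic equations. In mass coordinates the velocity and the specific volume solve the same symmetric diffusion equation, up to a stationary source, so that a single energy inequality gives both the higher order bounds and the decay.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and statement of main results}

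This note concerns the Euler alignment system on the torus $\T=\R/2\pi\Z$,
\begin{equation}\label{e:main}
\left\{
\begin{aligned}
\rho_t+(\rho u)_x&=0,\\
u_t+uu_x&=\cT(\rho,u),
\end{aligned}
\right.
\end{equation}
which is the hydrodynamic counterpart of the Cucker--Smale model \cite{CS2007,HT2008}. Agents communicate through the singular kernel $|x|^{-(1+\alpha)}$, $0<\alpha<2$. We view functions on $\T$ as periodic functions on $\R$ and set
\[
\La f(x):=\mathrm{p.v.}\int_\R\frac{f(x)-f(x+z)}{|z|^{1+\alpha}}\dd z .
\]
On periodic functions $\La$ is a positive multiple of $(-\partial_{xx})^{\alpha/2}$, with kernel $\phi_\alpha(z)=\sum_{k\in\Z}|z+2\pi k|^{-1-\alpha}$. The forcing is the commutator
\begin{equation}\label{e:T}
\cT(\rho,u):=u\La\rho-\La(\rho u)=\mathrm{p.v.}\int_\R\frac{u(y)-u(x)}{|x-y|^{1+\alpha}}\,\rho(y)\dd y .
\end{equation}
The mass and the average velocity,
\[
M:=\int_\T\rho_0\dd x,\qquad \bar u:=\frac1M\int_\T\rho_0u_0\dd x,
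\]
are conserved. A \emph{flocking state} is a solution with constant velocity $\bar u$ and density $\bar\rho(x,t)=\rho_\infty(x-t\bar u)$.

For $1\le\alpha<2$, Shvydkoy and Tadmor proved global regularity in \cite{ST1} and convergence to a flocking state in \cite{ST2}. For $0<\alpha<1$, global regularity is due to Do, Kiselev, Ryzhik and Tan \cite{DKRT}, and flocking to Shvydkoy and Tadmor \cite{ST3}. Two methods have been used. The first, that of \cite{ST1,ST2,ST3} (see also \cite{Les2019,LS,Sbook}), takes H\"older continuity of the density from the regularity theory of fractional parabolic equations \cite{Sil,SS}. It then uses the nonlinear maximum principle of Constantin and Vicol \cite{CV} to treat $\rho_x$, $u_x$, $u_{xx}$ and $u_{xxx}$ one after another, with different arguments for $\alpha<1$ and $\alpha\ge1$. The second, that of \cite{DKRT}, propagates a specially designed modulus of continuity in the manner of Kiselev, Nazarov and Volberg \cite{KNV}. Miao, Tan and Xue \cite{MTX} extended it to general kernels of any order $0<\alpha<2$. Recently Tan and Xue \cite{TX} combined two such moduli with a commutator estimate and a Moser iteration to treat unidirectional flows in all dimensions for $0<\alpha<1$, obtaining convergence of $(\rho,u)$ in $L^\infty\times W^{1,\infty}$.

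Our purpose is to give an elementary proof of the main theorem of \cite{ST3} in its full range.

\begin{theorem}[Global regularity and flocking for $0<\alpha<2$]\label{t:main}
Let $0<\alpha<2$, and let $(\rho_0,u_0)\in H^{2+\alpha}(\T)\times H^3(\T)$ with $\min\rho_0>0$. Then \eqref{e:main}, \eqref{e:T} has a unique global solution $(\rho,u)\in L^\infty([0,\infty);H^{2+\alpha}\times H^3)$. There is a flocking state $\bar\rho=\rho_\infty(x-t\bar u)$, with $\rho_\infty\in H^{2+\alpha}$, such that for every $s<2+\alpha$ and some $C_s,\delta_s>0$,
\begin{equation}\label{e:flock}
|u(t)-\bar u|_{H^3}+|\rho(t)-\bar\rho(t)|_{H^s}\le C_se^{-\delta_st},\qquad t\ge0 .
\end{equation}
\end{theorem}

The proof rests on two observations.

The first is that the density keeps a modulus of continuity $K|x|^\gamma$ if $\gamma$ is small and $K$ is large (Lemma~\ref{l:holder}). At a point of contact, the drift and the variable diffusion coefficient cost a multiple of $\gamma$, while the gain from the diffusion does not depend on $\gamma$. The first contact argument comes from \cite{KNV,DKRT}, and the comparison at two points is in the spirit of Ishii and Lions \cite{IL,BCI}. Constantin, Tarfulea and Vicol \cite{CTV} used a small H\"older exponent to the same end for the critical SQG equation. The passage from the H\"older bound to a Lipschitz bound (Lemma~\ref{l:slope}) is a shortened form of \cite[Lemma~3.1]{ST3}, which in turn follows \cite{CV}.

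The second is that, in mass coordinates, $u$ and $1/\rho$ are driven by the same symmetric operator, with no transport term; see \eqref{e:pair}. Its kernel depends on an antiderivative of $1/\rho$, so no derivative is lost when the equations are differentiated. The Leibniz rule and the Cauchy--Schwarz inequality then give one energy inequality (Lemma~\ref{l:energy}), which replaces the successive estimates of $u_x$, $u_{xx}$ and $u_{xxx}$. Mass coordinates are classical in gas dynamics, and Lagrangian formulations of alignment models appear for instance in \cite{Les2020,CCT}. We are not aware of an earlier use of \eqref{e:pair} for this purpose.

The value of $\alpha$ requires a distinction of cases only in the elementary bound \eqref{e:drift}. Apart from basic facts about Sobolev spaces, the only result we quote is the local theory, Theorem~\ref{t:local}.

\section{Preliminary a priori bounds}\label{s:prelim}

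The conservation law and the pointwise bounds of this section are known \cite{CCTT,DKRT,ST1,ST2,ST3}. We include their short proofs. We write $|\cdot|_p$ for the $L^p$-norm and $\Dt=\partial_t+u\partial_x$.

\medskip
$\bullet$ (\emph{Local theory}). The following is the one-dimensional case of \cite[Theorem~1.1]{LS}, where $C_w$ denotes weak continuity.

\begin{theorem}\label{t:local}
Let $0<\alpha<2$, let $n\ge2$ be an integer, and let $(\rho_0,u_0)\in H^{n+\alpha}\times H^{n+1}$ with $\rho_0>0$. For some $T>0$ there is a unique solution with $\rho>0$ in the class
\[
\rho\in C_w([0,T);H^{n+\alpha}),\qquad u\in C_w([0,T);H^{n+1})\cap L^2([0,T);\dot H^{n+1+\alpha/2}).
\]
Any such solution with $\sup_{t<T}(|\rho_x|_\infty+|u_x|_\infty)<\infty$ extends beyond $T$.
\end{theorem}

The criterion is the same for all $n$. Hence $C^\infty$ data give a $C^\infty$ solution on a maximal interval $[0,T^*)$, and $T^*=\infty$ if this solution stays bounded in $H^{2+\alpha}\times H^3$. We use only this consequence. Until Section~\ref{s:end}, $(\rho,u)$ is such a smooth solution and $0\le t<T^*$. The positive constants $c,C,c_0,C_0,\dots$ depend only on $\alpha$ and on an upper bound for
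\begin{equation}\label{e:data}
|\rho_0|_{H^{2+\alpha}}+|u_0|_{H^3}+|1/\rho_0|_\infty .
\end{equation}
The maximum principle is used in its usual form: if $\Dt f\le0$ at every point where $f(\cdot,t)$ is maximal and exceeds $\lambda$, then $f\le\max\{\lambda,\max f(\cdot,0)\}$.

\medskip
$\bullet$ (\emph{The transported quantity}). With $e:=u_x-\La\rho$, the velocity equation reads $u_t+ue=-\La(\rho u)$. Differentiating in $x$ and using the mass equation gives $e_t+(ue)_x=0$. Therefore $q:=e/\rho$ satisfies $\Dt q=0$, and then also $\Dt(q_x/\rho)=0$. Since $q(\cdot,0)$ is bounded in $H^2\subset C^1$, there is a constant $q_*$ with
\begin{equation}\label{e:q}
|q|+|q_x|/\rho\le q_* .
\end{equation}
As $u_x=\La\rho+q\rho$, the mass equation becomes
\begin{equation}\label{e:rho}
\Dt\rho=-\rho\La\rho-q\rho^2 .
\end{equation}

\medskip
$\bullet$ (\emph{Pointwise bounds on the density}). Since $\phi_\alpha$ is not integrable, there is $N>0$ such that $\psi:=\min\{\phi_\alpha,N\}$ has $\int_\T\psi=q_*+1$. At an extremum $x$ of $\rho$ the difference $\rho(x)-\rho(x+z)$ has one sign, so we may compare $\phi_\alpha$ with $\psi$. This gives $\La\rho\ge(q_*+1)\rho-NM$ at a maximum, and $\La\rho\le(q_*+1)\rho-M\min\psi$ at a minimum. By \eqref{e:rho}, at these points respectively,
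\[
\Dt\rho\le\rho\,(NM-\rho),\qquad \Dt\rho\ge\rho\,\big(M\min\psi-(2q_*+1)\rho\big).
\]
Since $\min\psi>0$, it follows that
\begin{equation}\label{e:dens}
0<c_0\le\rho\le C_0 .
\end{equation}

\medskip
$\bullet$ (\emph{Increments of the velocity}). We claim that
\begin{equation}\label{e:drift}
|u(x)-u(y)|\le C_1d^{1-\alpha},\qquad 0<d:=|x-y|\le\pi .
\end{equation}
By \eqref{e:T} and the maximum principle, $|u|\le|u_0|_\infty$, which suffices if $\alpha\ge1$. If $\alpha<1$, integrate $u_x=\La\rho+q\rho$ from $y$ to $x$. Since $\big|\int_y^x(\rho(\xi)-\rho(\xi+z))\dd\xi\big|\le C_0\min\{|z|,d\}$, we get
\[
|u(x)-u(y)|\le C_0\int_\R\frac{\min\{|z|,d\}}{|z|^{1+\alpha}}\dd z+q_*C_0d\le C_1d^{1-\alpha}.
\]

\medskip
$\bullet$ (\emph{Mass coordinates}). Let $X(m,t)$ solve $X_t=u(X,t)$, with $X(\cdot,0)$ the inverse of $x\mapsto\int_0^x\rho_0$. By the mass equation, $\rho(X,t)X_m\equiv1$. Thus $\mathrm{d}m=\rho\dd x$ and $X(m+M,t)=X(m,t)+2\pi$. The functions
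\[
U:=u\circ X=X_t,\qquad v:=(1/\rho)\circ X=X_m,\qquad Q:=q\circ X
\]
are $M$-periodic in $m$, and $Q$ does not depend on time. Primes on functions of $m$ denote $m$-derivatives, and their norms are taken over one period.

Define the linear operator $\cL$ by $\cL(F\circ X):=\cT(\rho,F)\circ X$. By \eqref{e:T} we have $\cT(\rho,1/\rho)=\La\rho/\rho$, while $v_t=U'=(u_x/\rho)\circ X$. Hence
\begin{equation}\label{e:pair}
U_t=\cL U,\qquad v_t=\cL v+Q .
\end{equation}
Write $\Dh f(m):=f(m+h)-f(m)$, and let $\mathrm{d}\mu:=|h|^{-1-\alpha}\dd m\dd h$ on $[0,M]\times\R$. Symmetrizing \eqref{e:T} in $x,y$ and substituting $x=X(m)$, $y=X(m+h)$, we find for $M$-periodic $f,\varphi$ that
\begin{equation}\label{e:weak}
2\int_0^M\varphi\,\cL f\dd m=-\iint a\,\Dh f\,\Dh\varphi\dd\mu,\qquad a(m,h,t):=\Big(\frac{\Dh X}{h}\Big)^{-1-\alpha}.
\end{equation}
The quotient $\Dh X/h$ is an average of $v$, so $c\le a\le C$ by \eqref{e:dens}. The dissipation is thus comparable to
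\[
[f]^2:=\iint|\Dh f|^2\dd\mu ,
\]
which is a constant multiple of $|f|_{\dot H^{\alpha/2}}^2$. We have the Poincar\'e inequalities $[f]\le C[f']$ and, for $f$ of mean zero, $|f|_2\le C[f]$.

\medskip
$\bullet$ (\emph{Alignment}). Taking $\varphi=1$ in \eqref{e:weak} shows that $U$ has mean $\bar u$ at all times. Taking $\varphi=U-\bar u$ gives $\ddt|U-\bar u|_2^2\le-c[U]^2\le-c|U-\bar u|_2^2$. Hence
\begin{equation}\label{e:align}
|U(t)-\bar u|_2^2\le Ce^{-ct}.
\end{equation}

\section{Proof of the main result}

\subsection{Control of the slope of the density}

\begin{lemma}\label{l:holder}
There are constants $0<\gamma\le\alpha/4$ and $K$ such that
\[
|\rho(x,t)-\rho(y,t)|\le K|x-y|^\gamma\qquad\text{for all }x,y\in\R,\ 0\le t<T^*.
\]
\end{lemma}

\begin{proof}
Let $0<\gamma\le\alpha/4$ and $\omega(z):=|z|^\gamma$. For $d,z>0$, concavity gives $\omega(d+z)+\omega(d-z)\le2\max\{d,z\}^\gamma$. Therefore
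\begin{equation}\label{e:omega}
\La\omega(\pm d)\ge-2\int_d^\infty\frac{z^\gamma-d^\gamma}{z^{1+\alpha}}\dd z=-\frac{2\gamma\,d^{\gamma-\alpha}}{\alpha(\alpha-\gamma)}\ge-C\gamma\,d^{\gamma-\alpha}.
\end{equation}
In this proof $C$ is independent of $\gamma$ and $K$.

Let $K$ be larger than the $C^\gamma$-seminorm of $\rho_0$, and suppose that the seminorm of $\rho(\cdot,t)$ reaches $K$ for the first time at some $t>0$. Since $\rho$ is smooth and periodic and $\gamma<1$, the seminorm is attained: there are $x,y$ with
\[
\rho(x)-\rho(y)=Kd^\gamma,\qquad 0<d=|x-y|\le\pi .
\]
The functions
\[
A(z):=\rho(y)+K\omega(z-y)-\rho(z),\qquad B(z):=\rho(z)+K\omega(z-x)-\rho(x)
\]
are nonnegative, and $A(x)=B(y)=0$. Let $J$ be the interval between $x$ and $y$. Then
\[
\La\rho(x)=K\La\omega(x-y)+\int_\R\frac{A(z)\dd z}{|z-x|^{1+\alpha}}\ge-C\gamma Kd^{\gamma-\alpha}+d^{-1-\alpha}\int_JA\dd z,
\]
and in the same way
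\[
-\La\rho(y)=K\La\omega(y-x)+\int_\R\frac{B(z)\dd z}{|z-y|^{1+\alpha}}\ge-C\gamma Kd^{\gamma-\alpha}+d^{-1-\alpha}\int_JB\dd z .
\]
The unknown $\rho(z)$ cancels in the sum $A+B$. As $\gamma<1/2$,
\[
\int_J(A+B)\dd z=K\int_J\big(|z-x|^\gamma+|z-y|^\gamma-d^\gamma\big)\dd z=\frac{1-\gamma}{1+\gamma}Kd^{1+\gamma}\ge\frac13Kd^{1+\gamma}.
\]
Multiply the two inequalities for $\La\rho$ by $\rho(x)$ and $\rho(y)$ respectively, and add. By \eqref{e:dens},
\begin{equation}\label{e:gain}
\rho(x)\La\rho(x)-\rho(y)\La\rho(y)\ge\Big(\frac{c_0}3-C\gamma\Big)Kd^{\gamma-\alpha}.
\end{equation}

Now follow the two particles located at $x$ and $y$ at time $t$. Along them, the quantity $\rho(x)-\rho(y)-K|x-y|^\gamma$ is negative before time $t$ and zero at time $t$, so its derivative at $t$ is nonnegative. By \eqref{e:rho}, \eqref{e:gain} and \eqref{e:drift}, this derivative is at most
\[
-\Big(\frac{c_0}3-C\gamma\Big)Kd^{\gamma-\alpha}+2q_*C_0^2+\gamma Kd^{\gamma-1}\cdot C_1d^{1-\alpha}.
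\]
Fix $\gamma$ so that $(C+C_1)\gamma\le c_0/6$, and then $K$ so that also $c_0K\pi^{\gamma-\alpha}>12q_*C_0^2$. Since $d\le\pi$, the last expression is negative, a contradiction.
\end{proof}

\begin{lemma}\label{l:slope}
We have $|\rho_x(\cdot,t)|_\infty\le C$ for $0\le t<T^*$.
\end{lemma}

\begin{proof}
Let $w:=\rho_x$. Differentiating \eqref{e:rho} and using $u_x=\La\rho+q\rho$, we get
\begin{equation}\label{e:w}
\Dt w=-\rho\La w-2w\La\rho-3q\rho w-q_x\rho^2 .
\end{equation}
Let $x$ be a point where $|w(\cdot,t)|$ attains its maximum $S>0$. The system is invariant under the reflection $(x,u)\mapsto(-x,-u)$, so we may assume $w(x)=S$. The gap between $\rho$ and its tangent line,
\[
g(z):=\rho(x)+Sz-\rho(x+z)=\int_0^z\big(w(x)-w(x+\xi)\big)\dd\xi,
\]
satisfies $zg(z)\ge0$. It is $O(|z|^3)$ at the origin, because $w_x(x)=0$, and $O(|z|)$ at infinity. An integration by parts therefore gives
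\[
\La w(x)=\int_\R\frac{g'(z)}{|z|^{1+\alpha}}\dd z=(1+\alpha)G,\qquad G:=\int_\R\frac{|g(z)|}{|z|^{2+\alpha}}\dd z .
\]
For $z\ge2C_0/S$ we have $g(z)\ge Sz-C_0\ge Sz/2$, whence $G\ge cS^{1+\alpha}$. Next, split $\La\rho(x)$ at $|z|=r$. The odd term $Sz$ does not contribute to the inner part, and Lemma~\ref{l:holder} bounds the outer part:
\[
|\La\rho(x)|\le\int_{|z|<r}\frac{|g(z)|}{|z|^{1+\alpha}}\dd z+K\int_{|z|>r}|z|^{\gamma-1-\alpha}\dd z\le rG+Cr^{\gamma-\alpha}.
\]
Take $r=c_0/(4S)$. Then \eqref{e:w}, \eqref{e:q} and \eqref{e:dens} give, at the point $x$,
\[
\Dt w\le-\frac{c_0}2G+CS^{1+\alpha-\gamma}+C(1+S)\le-cS^{1+\alpha}+CS^{1+\alpha-\gamma}+C(1+S).
\]
This is negative once $S$ exceeds a fixed constant, and the maximum principle applies.
\end{proof}

In mass coordinates Lemma~\ref{l:slope} says that $|v'|\le C$. It also allows us to pass between the two coordinates. If $f=F\circ X$, then at corresponding points $F_x=\rho f'$ and $F_{xx}=\rho^2f''+\rho_xf'$. Hence
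\begin{equation}\label{e:equiv}
c|F|_{H^2}\le|F\circ X|_{H^2}\le C|F|_{H^2}.
\end{equation}
At $t=0$ we apply this to $F=1/\rho$, $q$ and $u_x/\rho$. As $H^2$ is an algebra, we obtain
\begin{equation}\label{e:init}
|v(0)|_{H^2}+|Q|_{H^2}+|U'(0)|_{H^2}\le C .
\end{equation}

\subsection{Main theorem --- step 1: global smooth solutions and their decay}

The next inequality will be applied to each of the two equations in \eqref{e:pair}.

\begin{lemma}[Energy inequality]\label{l:energy}
Let $f,p$ be smooth and $M$-periodic, with $f_t=\cL f+p$. Then for $k=2,3$,
\[
\ddt|f^{(k)}|_2^2+c[f^{(k)}]^2\le C[f^{(k-1)}]^2+C|f^{(k-1)}|_\infty^2[v^{(k-1)}]^2+2|f^{(k)}|_2|p^{(k)}|_2 .
\]
\end{lemma}

\begin{proof}
Write $a=\Phi(b)$, where $\Phi(b)=b^{-1-\alpha}$ and $b=\Dh X/h\in[1/C_0,1/c_0]$. Then
\[
a'=\Phi'b',\qquad a''=\Phi'b''+\Phi''(b')^2,\qquad a'''=\Phi'b'''+3\Phi''b'b''+\Phi'''(b')^3 .
\]
Here $b^{(j)}=\Dh v^{(j-1)}/h$, and in particular $|b'|\le|v'|_\infty\le C$. It follows that
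\begin{equation}\label{e:a}
|a'|\le C,\qquad |a^{(j)}|\le\frac C{|h|}\sum_{i<j}|\Dh v^{(i)}|\quad(j=2,3).
\end{equation}
Take $\varphi=(-1)^kf^{(2k)}$ in \eqref{e:weak}, and integrate by parts $k$ times in $m$ with $h$ fixed:
\[
\ddt|f^{(k)}|_2^2=-\iint(a\,\Dh f)^{(k)}\,\Dh f^{(k)}\dd\mu+2\int_0^Mf^{(k)}p^{(k)}\dd m .
\]
By the Leibniz rule, $(a\,\Dh f)^{(k)}=a\,\Dh f^{(k)}+R$, where
\[
R=\sum_{j=1}^k\binom kj a^{(j)}\Dh f^{(k-j)}.
\]
For $2\le j\le k$ we have $|\Dh f^{(k-j)}|\le|h|\,|f^{(k-j+1)}|_\infty\le C|h|\,|f^{(k-1)}|_\infty$, by periodicity. The factor $|h|$ cancels the denominator in \eqref{e:a}, and so
\[
|R|\le C|\Dh f^{(k-1)}|+C|f^{(k-1)}|_\infty\sum_{i<k}|\Dh v^{(i)}| .
\]
Since $a\ge c$, Young's inequality gives
\[
-\iint\big(a\,\Dh f^{(k)}+R\big)\Dh f^{(k)}\dd\mu\le-c[f^{(k)}]^2+C\iint R^2\dd\mu .
\]
The lemma follows, because $[v^{(i)}]\le C[v^{(k-1)}]$ for $i<k$.
\end{proof}

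\begin{lemma}\label{l:decay}
The smooth solution is global, and there is a constant $\delta>0$ such that
\begin{equation}\label{e:final}
|\rho(t)|_{H^{2+\alpha}}\le C,\qquad |u(t)-\bar u|_{H^3}\le Ce^{-\delta t},\qquad t\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:energy} with $(f,p,k)=(v,Q,2)$. Since $|v'|_\infty+|Q''|_2\le C$,
\[
\ddt|v''|_2^2+c[v'']^2\le C[v']^2+C|v''|_2 .
\]
As $|v|_2\le C$, interpolation bounds the right hand side by $\frac c2[v'']^2+C$. By the Poincar\'e inequality and \eqref{e:init} we get the first of the following bounds, and by integration in time the second:
\begin{equation}\label{e:v}
|v(t)|_{H^2}\le C,\qquad \int_\tau^t\beta\le C_2(1+t-\tau)\quad(0\le\tau\le t),\qquad\text{where }\beta:=1+[v'']^2 .
\end{equation}

Now apply Lemma~\ref{l:energy} with $(f,p,k)=(U,0,3)$, and let $Y:=|U'''|_2^2$. Since $2+\alpha/2<3$ and $5/2<3$, both $[U'']$ and $|U''|_\infty$ can be interpolated between $|U'''|_2$ and $|U-\bar u|_2$. Using \eqref{e:align}, we find a constant $\kappa>0$ such that for every $\varepsilon>0$,
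\[
\ddt Y+2\kappa Y\le C\beta\big([U'']^2+|U''|_\infty^2\big)\le\beta\big(\varepsilon Y+C_\varepsilon e^{-\kappa t}\big).
\]
Choose $\varepsilon=\kappa/C_2$. Then $\exp\int_\tau^t(\varepsilon\beta-2\kappa)\le Ce^{-\kappa(t-\tau)}$ by \eqref{e:v}, and Gr\"onwall's lemma yields
\[
Y(t)\le Ce^{-\kappa t}\Big(Y(0)+\int_0^t\beta\Big)\le C(1+t)e^{-\kappa t}.
\]

We return to the variable $x$ through \eqref{e:equiv}. The bounds on $v$, $Q$ and $U'$ in $H^2$ show that, with $\delta=\kappa/4$,
\[
|1/\rho|_{H^2}+|q|_{H^2}\le C,\qquad |u_x/\rho|_{H^2}\le Ce^{-\delta t}.
\]
By \eqref{e:dens} we also have $|\rho|_{H^2}\le C$, and therefore $|u_x|_{H^2}\le Ce^{-\delta t}$. Together with \eqref{e:align} this is the bound on $u$. Finally $\La\rho=u_x-q\rho$ is bounded in $H^2$, which is the bound on $\rho$. Thus \eqref{e:final} holds on $[0,T^*)$, and $T^*=\infty$.
\end{proof}

\subsection{Main theorem --- step 2: general data and the flocking state}\label{s:end}

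\begin{proof}[Proof of Theorem~\ref{t:main}]
\emph{Existence.} Mollify $(\rho_0,u_0)$ with nonnegative kernels of integral one. This does not increase \eqref{e:data}, so the resulting smooth solutions are global and satisfy \eqref{e:dens} and \eqref{e:final} with uniform constants. Their average velocities converge to $\bar u$, and by \eqref{e:main} their time derivatives are uniformly bounded in $L^2$. By the Arzel\`a--Ascoli theorem and interpolation, a subsequence converges in $C([0,T];H^2\times H^2)$ for every $T$. Since $H^2$ is an algebra and $\La$ maps $H^2$ to $L^2$, the limit solves \eqref{e:main} with the given data. It satisfies \eqref{e:dens} and \eqref{e:final} by weak lower semicontinuity of the norms.

\smallskip
\emph{Flocking.} Let $\tilde\rho(x,t):=\rho(x+t\bar u,t)$. Then
\[
|\tilde\rho_t|_2=\big|\big((u-\bar u)\rho\big)_x\big|_2\le Ce^{-\delta t},
\]
so $|\tilde\rho(t)-\rho_\infty|_2\le Ce^{-\delta t}$ for some $\rho_\infty\in L^2$. Since $\tilde\rho(t)$ is bounded in $H^{2+\alpha}$, the limit $\rho_\infty$ belongs to $H^{2+\alpha}$. Interpolation between $L^2$ and $H^{2+\alpha}$ gives \eqref{e:flock}.

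\smallskip
\emph{Uniqueness.} Any solution in $L^\infty([0,T];H^{2+\alpha}\times H^3)$ is Lipschitz in time with values in $L^2$. By interpolation it is continuous with values in $C^1\times C^2$, and by the equations it is then $C^1$ in $(x,t)$. As $\Dt\rho=-\rho u_x$, the density is bounded above and away from zero on $[0,T]$. Hence the mass coordinates, the equation $U_t=\cL U$ and the identity \eqref{e:weak} remain valid.

Take two such solutions with the same data, and allow constants to depend on them and on $T$. The functions $Z:=X_1-X_2$ and $W:=U_1-U_2=Z_t$ are $M$-periodic and vanish at $t=0$. By \eqref{e:weak},
\[
\ddt|W|_2^2=-\iint a_1|\Dh W|^2\dd\mu-\iint(a_1-a_2)\,\Dh U_2\,\Dh W\dd\mu\le-c[W]^2+C[Z]^2,
\]
because $|a_1-a_2|\le C|\Dh Z|/|h|$ and $|\Dh U_2|\le C|h|$. Put $E(t):=\int_0^t[W]^2$. Then $[Z(t)]^2\le TE(t)$, and therefore
\[
|W(t)|_2^2+cE(t)\le C\int_0^tE(\tau)\dd\tau .
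\]
Gr\"onwall's lemma gives $E=0$, so $W=0$ and $Z=0$. The two solutions coincide.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCI}
G.~Barles, E.~Chasseigne, and C.~Imbert.
\newblock H\"older continuity of solutions of second-order non-linear elliptic integro-differential equations.
\newblock {\em J. Eur. Math. Soc.}, 13:1--26, 2011.

\bibitem{CCT}
J.~A. Carrillo, Y.-P. Choi, and E.~Tadmor.
\newblock Lagrangian formulation and Eulerian closure in alignment dynamics.
\newblock arXiv:2604.10253, 2026.

\bibitem{CCTT}
J.~A. Carrillo, Y.-P. Choi, E.~Tadmor, and C.~Tan.
\newblock Critical thresholds in 1D Euler equations with non-local forces.
\newblock {\em Math. Models Methods Appl. Sci.}, 26:185--206, 2016.

\bibitem{CTV}
P.~Constantin, A.~Tarfulea, and V.~Vicol.
\newblock Long time dynamics of forced critical SQG.
\newblock {\em Comm. Math. Phys.}, 335:93--141, 2015.

\bibitem{CV}
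P.~Constantin and V.~Vicol.
\newblock Nonlinear maximum principles for dissipative linear nonlocal operators and applications.
\newblock {\em Geom. Funct. Anal.}, 22:1289--1321, 2012.

\bibitem{CS2007}
F.~Cucker and S.~Smale.
\newblock Emergent behavior in flocks.
\newblock {\em IEEE Trans. Automat. Control}, 52:852--862, 2007.

\bibitem{DKRT}
T.~Do, A.~Kiselev, L.~Ryzhik, and C.~Tan.
\newblock Global regularity for the fractional Euler alignment system.
\newblock {\em Arch. Ration. Mech. Anal.}, 228:1--37, 2018.

\bibitem{HT2008}
S.-Y. Ha and E.~Tadmor.
\newblock From particle to kinetic and hydrodynamic descriptions of flocking.
\newblock {\em Kinet. Relat. Models}, 1:415--435, 2008.

\bibitem{IL}
H.~Ishii and P.-L. Lions.
\newblock Viscosity solutions of fully nonlinear second-order elliptic partial differential equations.
\newblock {\em J. Differential Equations}, 83:26--78, 1990.

\bibitem{KNV}
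A.~Kiselev, F.~Nazarov, and A.~Volberg.
\newblock Global well-posedness for the critical 2D dissipative quasi-geostrophic equation.
\newblock {\em Invent. Math.}, 167:445--453, 2007.

\bibitem{LS}
D.~Lear and R.~Shvydkoy.
\newblock Unidirectional flocks in hydrodynamic Euler alignment system II: singular models.
\newblock {\em Commun. Math. Sci.}, 19:807--828, 2021. arXiv:2002.05802.

\bibitem{Les2019}
T.~M. Leslie.
\newblock Weak and strong solutions to the forced fractional Euler alignment system.
\newblock {\em Nonlinearity}, 32:46--87, 2019.

\bibitem{Les2020}
T.~M. Leslie.
\newblock On the Lagrangian trajectories for the one-dimensional Euler alignment model without vacuum velocity.
\newblock {\em C. R. Math. Acad. Sci. Paris}, 358:421--433, 2020.

\bibitem{MTX}
Q.~Miao, C.~Tan, and L.~Xue.
\newblock Global regularity for a 1D Euler-alignment system with misalignment.
\newblock {\em Math. Models Methods Appl. Sci.}, 31:473--524, 2021.

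\bibitem{SS}
R.~W. Schwab and L.~Silvestre.
\newblock Regularity for parabolic integro-differential equations with very irregular kernels.
\newblock {\em Anal. PDE}, 9:727--772, 2016.

\bibitem{Sbook}
R.~Shvydkoy.
\newblock {\em Dynamics and Analysis of Alignment Models of Collective Behavior}.
\newblock Ne\v{c}as Center Series, Birkh\"auser, 2021.

\bibitem{ST1}
R.~Shvydkoy and E.~Tadmor.
\newblock Eulerian dynamics with a commutator forcing.
\newblock {\em Trans. Math. Appl.}, 1:1--26, 2017.

\bibitem{ST2}
R.~Shvydkoy and E.~Tadmor.
\newblock Eulerian dynamics with a commutator forcing II: Flocking.
\newblock {\em Discrete Contin. Dyn. Syst.}, 37:5503--5520, 2017.

\bibitem{ST3}
R.~Shvydkoy and E.~Tadmor.
\newblock Eulerian dynamics with a commutator forcing III. Fractional diffusion of order $0<\alpha<1$.
\newblock {\em Phys. D}, 376--377:131--137, 2018.

\bibitem{Sil}
L.~Silvestre.
\newblock H\"older estimates for advection fractional-diffusion equations.
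\newblock {\em Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 11:843--855, 2012.

\bibitem{TX}
C.~Tan and L.~Xue.
\newblock Global regularity for the unidirectional Euler-alignment system with supercritical dissipation.
\newblock arXiv:2609.25748, 2026.

\end{thebibliography}

\end{document}
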